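\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate,stmaryrd}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\emp}[1]{\mu\llbracket #1\rrbracket}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Edges and cusps in finite free probability]{Edges, cusps and a microscopic L\'evy--Khintchine theorem in finite free probability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
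We describe the individual roots of finite free additive and multiplicative convolutions near the edges and cusps of the corresponding free convolution. The main result is a limit theorem of L\'evy--Khintchine type for arbitrary input polynomials. If no single root of the inputs is influential, then, outside one explicit degenerate case, the local limits are the Fourier transforms of the functions
\[
e^{\tau u^2/2+\gamma u^3/3-\kappa u^4/4}\prod_n(1+\theta_nu)e^{-\theta_nu+\theta_n^2u^2/2-\theta_n^3u^3/3},
\]
where $\kappa\ge0$ and $\sum\theta_n^4<\infty$. Every such transform occurs. A Lyapunov condition selects the Airy function, and regular cusps give the Pearcey integral. The inputs need not have bounded roots or convergent root distributions. As an application, we find the largest roots in the finite free analogue of the limit theorem of Sakuma and Yoshida.
\end{abstract}

\section{Introduction}

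The finite free convolutions $\boxplus_d$ and $\boxtimes_d$ are operations on polynomials of degree $d$ which compute the expected characteristic polynomials of sums and products of randomly rotated matrices \cite{MSS}. As $d\to\infty$, they approach the free convolutions of Voiculescu \cite{AP,AGVP,Fujie}. Arizmendi, Fujie and Ueda \cite{AFU} built on this connection to prove limit theorems in which the number of factors also grows. They obtained a finite version of the theorem of Sakuma and Yoshida \cite{SY}, a multiplicative central limit theorem, and new proofs of results of Kabluchko, such as his theorem on unitary Hermite polynomials \cite{K22}.

These theorems concern empirical root distributions, which do not see individual roots. In random matrix theory, the step after the global law is local universality. The Tracy--Widom law governs regular edges, including those of a sum of randomly rotated matrices \cite{JP}, and the Pearcey process governs cusps \cite{EKS}. On the polynomial side, the largest zeros of the Hermite polynomials are described by the zeros of the Airy function \cite{Sz}. One may ask whether this is universal for finite free convolutions, and what else can happen.

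We answer both questions. The answer resembles the classical theory of triangular arrays, with the roots of the inputs in the role of the summands. When these are asymptotically negligible, the limit is determined by two real numbers and a finite measure. The Airy function takes the place of the Gaussian law, and the Pearcey integral is the next simplest limit.

\subsection{Notation}
Let $p(x)=\prod_{i=1}^d(x-a_i)$ and $q(x)=\prod_{j=1}^d(x-b_j)$. We write $\emp{p}$ for the empirical root distribution of $p$ and $G_p=p'/(dp)$ for its Cauchy transform. If $p$ is real-rooted, $\lambda_k(p)$ is its $k$-th largest root, and $K_p:(0,\infty)\to(\lambda_1(p),\infty)$ is the inverse of $G_p$. For $\xi\in\R^d$ we put $S_k(\xi):=\sum_i\xi_i^k$. The zeros of the Airy function are $0>\mathsf a_1>\mathsf a_2>\cdots$.

We treat three settings together.
\begin{itemize}
\item[(A)] The roots are real, $r=p\boxplus_dq$, $a\circ b=a+b$ and $z_0\in\R$.
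\item[(M)] The roots are real, $r=p\boxtimes_dq$, $a\circ b=ab$ and $z_0\in\R\setminus\{0\}$.
\item[(U)] The roots lie on the unit circle $\T$, $r=p\boxtimes_dq$, $a\circ b=ab$ and $z_0\in\T$.
\end{itemize}
A \emph{frame} at $z_0$ is a pair of M\"obius maps $\varphi,\psi$ with the following properties.
\begin{itemize}
\item They send $\R\cup\{\infty\}$ (in (U), the circle $\T$) to $\R\cup\{\infty\}$.
\item The equation $a\circ b=z_0$ is equivalent to $d\varphi(a)\psi(b)=1$.
\item The numbers $\xi_i:=\varphi(a_i)$ and $\eta_j:=\psi(b_j)$ are finite, and
\begin{equation}\label{eq:frame}
S_1(\xi)=S_1(\eta)=0,\qquad S_2(\xi)=S_2(\eta)=:\rho>0.
\end{equation}
\end{itemize}
The frame is \emph{critical} if $\rho=1$. Frames are the real solutions of the subordination equations of free probability, written in invariant form. Critical frames are the critical points of the inverse Cauchy transform of the free convolution, which is where its edges and cusps are located (see Example \ref{ex:sub}).

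Substitute $a=\varphi^{-1}(X)$ and $b=\psi^{-1}(Y)$ in $z-a\circ b$, clear the two denominators and normalize. This gives
\begin{equation}\label{eq:kernel}
\cK_z(X,Y)=1-dXY+(z-z_0)(c_0+c_1X+c_2Y+c_3dXY),
\end{equation}
which defines the constants $c_0,\dots,c_3$ of the frame.

Next we introduce the limit functions. Put $W(u):=(1+u)e^{-u+u^2/2-u^3/3}$. Let $\tau,\gamma\in\R$, and let
\begin{equation}\label{eq:nu}
\nu=\kappa\delta_0+\sum_n\theta_n^4\delta_{\theta_n},\qquad \kappa\ge0,\quad \theta_n\in\R\setminus\{0\},
\end{equation}
be a finite measure. The list $(\theta_n)$ may be empty, finite or infinite. Define
\begin{equation}\label{eq:Psi}
\Psi(u):=\exp\Big(\frac{\tau u^2}{2}+\frac{\gamma u^3}{3}-\frac{\kappa u^4}{4}\Big)\prod_nW(\theta_nu).
\end{equation}
Put $\tau_*:=\tau+\int\theta^{-2}d\nu\in(-\infty,\infty]$. If $\tau_*<\infty$, put $\gamma_*:=\gamma-\sum\theta_n^3$. We call $\Psi$ \emph{degenerate} if $\tau_*\le0$ and $\gamma_*=0$. Otherwise we define
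\begin{equation}\label{eq:f}
f_\Psi(h):=\frac1{2\pi i}\int_{\zeta+i\R}\Psi(u)e^{-hu}\,du,
\end{equation}
where $\zeta=0$ if $\tau_*>0$, and $\zeta$ is any real number with $\tau_*+2\zeta\gamma_*>0$ if $\tau_*\le0$. For example, $\Psi(u)=e^{u^3/3}$ gives $\Ai$, and $\Psi(u)=e^{\tau u^2/2-u^4/4}$ gives the Pearcey integral.

\subsection{Main results}
Consider a sequence of pairs $p_d,q_d$ of degree $d\to\infty$, each with a frame at a point $z_d$, and let $r_d$ be their convolution. Given a scale $L=L_d\to\infty$, define
\begin{gather*}
\tau_d:=L^2(1-\rho^2),\qquad \gamma_d:=L^3\big(S_3(\xi)+S_3(\eta)\big),\\
\nu_d:=L^4\sum_i\Big(\xi_i^2-S_3(\xi)\xi_i-\frac1d\Big)^2\delta_{L\xi_i}
+L^4\sum_j\Big(\eta_j^2-S_3(\eta)\eta_j-\frac1d\Big)^2\delta_{L\eta_j}.
\end{gather*}
In the setting (M) we always assume that
\begin{equation}\label{eq:M}
|c_1|+|c_2|=O(|c_1+c_2|),\qquad L(|c_0|+|c_3|)=o(|c_1+c_2|).
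\end{equation}
In (A) and (U) this will be automatic. Our first result is the microscopic L\'evy--Khintchine theorem.

\begin{theorem}\label{main1}
Suppose that
\begin{equation}\label{eq:H}
S_4(\xi)+S_4(\eta)=O(L^{-4}),\qquad\tau_d\to\tau,\qquad\gamma_d\to\gamma,\qquad\nu_d\xrightarrow{w}\nu.
\end{equation}
\begin{enumerate}[\rm (1)]
\item The measure $\nu$ has the form \eqref{eq:nu}. If $\Psi$ is non-degenerate, then, with $\delta_d:=1/(L(c_1+c_2))$ and suitable constants $C_d\ne0$,
\begin{equation}\label{eq:limit}
C_d\,(1+c_0\delta_dh)^{-d}\,r_d(z_d+\delta_dh)\longrightarrow f_\Psi(h)
\end{equation}
locally uniformly in $h\in\C$. In particular, the points $(\lambda-z_d)/\delta_d$, where $\lambda$ runs over the roots of $r_d$, converge on compact sets to the zeros of $f_\Psi$, with multiplicities.
\item Every non-degenerate $\Psi$ arises in this way in the setting (A).
\end{enumerate}
\end{theorem}

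At a critical frame there is a canonical scale, and the list of limits is complete. Put
\begin{gather*}
H(\xi):=\sum_i\Big(\xi_i^2-S_3(\xi)\xi_i-\frac1d\Big)^2,\\
\Delta:=|S_3(\xi)+S_3(\eta)|^{4/3}+H(\xi)+H(\eta).
\end{gather*}

\begin{theorem}\label{main2}
Suppose that the frames are critical, that $\max_i|\xi_i|+\max_j|\eta_j|\to0$, and that $S_4(\xi)+S_4(\eta)=O(\Delta)$. Take $L=\Delta^{-1/4}$.
\begin{enumerate}[\rm (1)]
\item Every subsequence has a further subsequence along which \eqref{eq:limit} holds with a non-degenerate $\Psi$.
\item If $H(\xi)+H(\eta)=o(\Delta)$, then every such limit is $\Ai(h)$ or $\Ai(-h)$.
\end{enumerate}
\end{theorem}

The number $H(\xi)$ vanishes exactly when $p$ has two distinct roots. Thus the condition $S_4(\xi)+S_4(\eta)=O(\Delta)$ can fail only if \emph{both} inputs are asymptotically two-valued, as at the hard edge of the Jacobi polynomials. We do not treat that case, the case of non-negligible roots, or the bulk. At regular points the scales are $d^{-2/3}$ for an edge and $d^{-3/4}$ for a cusp, and the limits are the Airy and Pearcey functions (Corollary \ref{cor:regular}).

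For the largest roots of an additive convolution, the result can be stated without frames.

\begin{theorem}\label{main3}
Let $p_d,q_d$ be real-rooted, and suppose that the function $Z_d(g):=K_{p_d}(g)+K_{q_d}(g)-1/g$ has a critical point $g_d>0$. Let $\xi$ and $\eta$ be the unit vectors in the directions of
\[
\Big(\frac1{K_{p_d}(g_d)-a_i}-g_d\Big)_{i=1}^d\qquad\text{and}\qquad\Big(\frac1{K_{q_d}(g_d)-b_j}-g_d\Big)_{j=1}^d.
\]
Assume the Lyapunov condition
\begin{equation}\label{eq:Lyap}
S_4(\xi)+S_4(\eta)=o\big(|S_3(\xi)+S_3(\eta)|^{4/3}\big).
\end{equation}
Then, for every fixed $k$,
\[
\lambda_k(p_d\boxplus_dq_d)=Z_d(g_d)+\Big(\frac{Z_d''(g_d)}{2d^2}\Big)^{1/3}\big(\mathsf a_k+o(1)\big).
\]
\end{theorem}

Here $Z_d(g_d)$ is the upper bound for the largest root found by Marcus, Spielman and Srivastava \cite{MSS}, so the theorem also gives the exact deficit in their bound.

Since the inputs are arbitrary, they may themselves be convolutions of a growing number of factors. We illustrate this with the limit theorem of \cite{AFU}. As there, $D_c(p)(x):=c^dp(x/c)$.

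\begin{theorem}\label{main4}
Let $p_d$ have roots in a fixed interval $[0,C]$ with mean $1$, and suppose that $\emp{p_d}$ converges weakly to a measure with variance $\alpha>0$. Let $m\to\infty$ with $m/d\to0$, and put $r_d:=D_{1/m}\big((p_d^{\boxtimes_dm})^{\boxplus_dm}\big)$. Define $Z(xe^{-\alpha x}):=(1+x)e^{\alpha x}/x$ for $0<x<1/\alpha$. Let $x_*>0$ solve $\alpha x(1+x)=1$, and put $g_*:=x_*e^{-\alpha x_*}$. Then there are numbers $E_d\to Z(g_*)$ such that, for every fixed $k$,
\[
\lambda_k(r_d)=E_d+\Big(\frac{Z''(g_*)}{2d^2}\Big)^{1/3}\big(\mathsf a_k+o(1)\big).
\]
\end{theorem}

We comment on earlier work. Airy asymptotics are classical for the Hermite, Laguerre and Jacobi polynomials \cite{Sz}. Gorin and Kleptsyn \cite{GK} found the edge limit of the Gaussian $\beta=\infty$ processes, which are built on the Hermite polynomials. Universality of cosine and Hermite type for high derivatives was proved in \cite{COR} by finite free methods. For general inputs, recent work treats the finite $R$-transform \cite{AF} and inequalities for the largest root \cite{KSY}. We know of no earlier edge or cusp limit for finite free convolutions of general polynomials.

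The limit functions are not new as special functions. Integrals of this kind were studied by de Bruijn \cite{dB}. The even ones appear in Newman's classification \cite{New} of the measures whose Fourier transforms keep only real zeros under every Gaussian damping. Airy integrals with finitely many factors $1+\theta_nu$ occur in \cite{BBP}.

Our proof regards the convolution as a permanent of rank two. Centering a permanent at its saddle point goes back at least to McCullagh \cite{McC}. The arithmetic--geometric mean inequality was applied to centered vectors by Han and Niles-Weed \cite{HNW}. These works concern the regime $\rho<1$. The main work here is to reach and to cross $\rho=1$.

\subsection{Organization of the paper}
Section 2 collects the facts we need on finite free convolutions, frames and the functions $f_\Psi$. In Section 3 we write the convolution as an integral over the plane and find its limit when $\tau_*>0$. In Section 4 we remove this restriction and prove Theorem \ref{main1}. Section 5 treats edges and cusps (Theorems \ref{main2} and \ref{main3}), and Section 6 contains the proof of Theorem \ref{main4}.

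\section{Preliminaries}

\subsection{Finite free probability}
In all three settings, the convolution is given by
\begin{equation}\label{eq:perm}
r(z)=\frac1{d!}\sum_{\pi\in\mathfrak S_d}\prod_{i=1}^d\big(z-a_i\circ b_{\pi(i)}\big).
\end{equation}
The operation $\boxplus_d$ preserves real-rootedness, and $\boxtimes_d$ preserves nonnegativity of the roots \cite{MSS}.

Suppose that $p$ has nonnegative roots, not all zero. Let $N_p(w)$, for $w>0$, be the solution $\omega>\lambda_1(p)$ of $\omega G_p(\omega)=1+w$, and put $T_p(w):=wN_p(w)/(1+w)$. We use the following inequalities only to exclude roots above the edge.

\begin{proposition}[see \cite{MSS}]\label{prop:MSS}
If $p,q$ are real-rooted and $g>0$, then
\[
K_{p\boxplus_dq}(g)\le K_p(g)+K_q(g)-1/g.
\]
If $p,q$ have nonnegative roots, not all zero, and $w>0$, then $T_{p\boxtimes_dq}(w)\le T_p(w)T_q(w)$.
\end{proposition}

\subsection{Frames}
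For vectors $\xi,\eta$ and a polynomial $\cK(X,Y)$ of degree at most one in each variable, put
\[
\cB_{\xi,\eta}(\cK):=\frac1{d!}\sum_{\pi\in\mathfrak S_d}\prod_{i=1}^d\cK(\xi_i,\eta_{\pi(i)}).
\]
The denominators cleared in \eqref{eq:kernel} contribute the same nonzero factor to each term of \eqref{eq:perm}. Hence
\begin{equation}\label{eq:rB}
r(z)=C\,\cB_{\xi,\eta}(\cK_z),
\end{equation}
where $C\ne0$ does not depend on $z$.

\begin{lemma}\label{lem:c}
In the settings (A) and (U) we have $c_1+c_2\neq0$ and
\[
|c_1|+|c_2|=|c_1+c_2|\ge2\sqrt d\,|c_0|=2\sqrt d\,|c_3|.
\]
In particular, \eqref{eq:M} holds whenever $L^4=O(d)$.
\end{lemma}
\begin{proof}
With $\varepsilon=z-z_0$, the coefficient matrix of $\cK_z$ has determinant
\[
-d-d(c_0-c_3)\varepsilon+(dc_0c_3-c_1c_2)\varepsilon^2.
\]
This is a constant multiple of the corresponding determinant for $z-a\circ b$, which is $-1$ in (A) and $-z$ in (U). Hence $c_1c_2=dc_0c_3$. In (A) we also get $c_0=c_3$, and all the $c_k$ are real. So $c_1c_2=dc_0^2\ge0$.

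In (U), write $\varphi^{-1}(X)=e^{i\vartheta}(X-v)/(X-\bar v)$ and $\psi^{-1}(Y)=e^{i\vartheta'}(Y-v')/(Y-\bar v')$. Then $\cK_z=(z/z_0)M+M'$, where $M$ is a multiple of $(X-\bar v)(Y-\bar v')$ and $M'$ is a multiple of $(X-v)(Y-v')$. These two products are linearly independent, and their coefficients are conjugate to each other. Since $\cK_{z_0}$ has real coefficients, $M'=\overline M$.

It follows that $z_0c_0$, $z_0c_1$, $z_0c_2$, $z_0c_3$ have real parts $1/2$, $0$, $0$, $-1/2$. The relation $c_1c_2=dc_0c_3$ then forces $z_0c_3=-\overline{z_0c_0}$. Therefore $z_0c_1=iy_1$ and $z_0c_2=iy_2$, with $y_1,y_2$ real and $y_1y_2=d|c_0|^2$.

In both settings the inequality follows. Finally, $c_1+c_2=0$ would make all the $c_k$ vanish, which is impossible because $\cK_z$ depends on $z$.
\end{proof}

\begin{example}\label{ex:sub}
(1) In (A), let $\omega_1,\omega_2\in\R$ and $z_0$ solve the subordination equations
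\[
G_p(\omega_1)=G_q(\omega_2)=g\ne0,\qquad z_0=\omega_1+\omega_2-1/g.
\]
Define $x_i,y_j$ by $1+x_i=1/(g(\omega_1-a_i))$ and $1+y_j=1/(g(\omega_2-b_j))$. These numbers have mean zero, and
\[
z-a_i-b_j=\frac{1-x_iy_j+g(z-z_0)(1+x_i)(1+y_j)}{g(1+x_i)(1+y_j)}.
\]
Let $\sigma_1,\sigma_2>0$ be the means of $x_i^2$ and $y_j^2$, and put $\beta_1=(\sigma_1/\sigma_2)^{1/4}=1/\beta_2$. Then $\xi_i=x_i/(\beta_1\sqrt d)$ and $\eta_j=y_j/(\beta_2\sqrt d)$ come from a frame, and
\[
\rho^2=\sigma_1\sigma_2,\qquad c_0=c_3=g,\qquad c_1=g\beta_1\sqrt d,\qquad c_2=g\beta_2\sqrt d.
\]

Let $m_1,m_2$ be the means of $x_i^3$ and $y_j^3$. Then
\[
G_p'(\omega_1)=-g^2(1+\sigma_1),\qquad G_p''(\omega_1)=2g^3(1+3\sigma_1+m_1),
\]
and likewise for $q$. Hence $z_0=Z(g)$ is locally a function of $g$. It is a branch of the inverse Cauchy transform of $\emp p\boxplus\emp q$, and
\begin{equation}\label{eq:Z1}
g^2Z'(g)=\frac{\sigma_1\sigma_2-1}{(1+\sigma_1)(1+\sigma_2)}.
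\end{equation}
So the frame is critical exactly when $Z'(g)=0$. In that case a second differentiation gives
\begin{equation}\label{eq:Z2}
\frac{g^3Z''(g)}2=\frac{\Gamma}{(\sqrt{\sigma_1}+\sqrt{\sigma_2})^3},\qquad \Gamma:=\frac{m_1}{\sigma_1^{3/2}}+\frac{m_2}{\sigma_2^{3/2}}.
\end{equation}

(2) In (M) and (U), take $\omega_1,\omega_2$ in $\R$ or in $\T$, respectively, such that
\[
\omega_1G_p(\omega_1)=\omega_2G_q(\omega_2)=1+w\notin\{0,1\},\qquad z_0=\omega_1\omega_2\frac w{1+w}.
\]
Define $x_i$ by $(1+w)(1+x_i)=\omega_1/(\omega_1-a_i)$, and define $y_j$ likewise. Then
\[
z-a_ib_j=\frac{z_0}{1+w}\cdot\frac{1-\frac{1+w}wx_iy_j+(1+w)\frac{z-z_0}{z_0}(1+x_i)(1+y_j)}{(1+x_i)(1+y_j)}.
\]
If neither vector vanishes, suitable multiples of $x$ and $y$ come from a frame, with $c_0=(1+w)/z_0$, $c_3=w/z_0$ and $c_1c_2=dc_0c_3$. In (M), condition \eqref{eq:M} therefore holds if $L^4=O(d)$ and $w$ stays in a compact subset of $\R\setminus[-1,0]$.

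The setting (M) includes repeated differentiation, because $p\boxtimes_dx^{d-k}(x-1)^k$ is a multiple of $x^{d-k}p^{(d-k)}(x)$.
\end{example}

\subsection{The limit functions}
Since $W(u)=\exp(-u^4/4+O(u^5))$ near $0$, the product \eqref{eq:Psi} is entire. Moreover
\begin{equation}\label{eq:W}
\log|W(u)|\le C|u|^4\qquad(u\in\C).
\end{equation}
By monotone convergence, $y^{-2}\log|\Psi(iy)|\to-\tau_*/2$ as $y\to\pm\infty$. If $\tau_*<\infty$, then $\kappa=0$, $\sum\theta_n^2<\infty$ and
\[
\Psi(u)=e^{\tau_*u^2/2+\gamma_*u^3/3}\prod_n(1+\theta_nu)e^{-\theta_nu}.
\]
The logarithm of the modulus of the last product is at most $o(|u|^2)$. So in this case
\begin{equation}\label{eq:decay}
\log|\Psi(\zeta+iy)|\le-\big(\tau_*+2\zeta\gamma_*+o(1)\big)y^2/2\qquad(y\to\pm\infty),
\end{equation}
locally uniformly in $\zeta\in\R$. Hence \eqref{eq:f} defines an entire function, which does not depend on the choice of $\zeta$. It is not identically zero, by uniqueness of the Fourier transform.

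\section{An integral formula and its asymptotics}

In this section $\xi,\eta\in\R^d$ are any vectors that satisfy \eqref{eq:frame}, and $L\to\infty$. We assume \eqref{eq:H}, \emph{except} for the convergence of $\gamma_d$. Since $S_4\ge\rho^2/d$ and $S_3^2\le\rho S_4$, we have
\begin{equation}\label{eq:orders}
\rho=1+O(L^{-2}),\quad L^4=O(d),\quad |S_3(\xi)|+|S_3(\eta)|=O(L^{-2}).
\end{equation}
Let $\Theta_d$ be the list of the $2d$ numbers $L\xi_i$, $L\eta_j$. The sum of their fourth powers is bounded. Hence they are bounded, and for each $\epsilon>0$ only $O(1)$ of them lie outside $[-\epsilon,\epsilon]$. Below, $C$ and $\epsilon$ denote positive constants that do not depend on $d$, and $d$ is large.

\begin{lemma}\label{lem:nu}
For every continuous function $\chi$ on $\R$,
\[
\sum_{\theta\in\Theta_d}\theta^4\chi(\theta)-\chi(0)L^4\Big(S_3(\xi)^2+S_3(\eta)^2+\frac2d\Big)\longrightarrow\int\chi\,d\nu.
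\]
The measure $\nu$ has the form \eqref{eq:nu}, where the $\theta_n$ are the nonzero limits of the points of $\Theta_d$, counted with multiplicity.
\end{lemma}
\begin{proof}
Expanding the square and using \eqref{eq:frame} and \eqref{eq:orders}, we get
\[
\sum_i\Big(\xi_i^2-S_3(\xi)\xi_i-\frac1d\Big)^2=S_4(\xi)-S_3(\xi)^2-\frac1d+o(L^{-4}).
\]
This proves the claim for $\chi=1$. If $\chi$ vanishes near $0$, only $O(1)$ terms contribute, and for each of them $L^2(\xi_i^2-S_3(\xi)\xi_i-1/d)=(L\xi_i)^2+o(1)$. This proves the claim for such $\chi$, and it identifies $\nu$ away from $0$. The general case follows by uniform approximation. Finally $\kappa\ge0$, because each $\nu_d$ is positive.
\end{proof}

\subsection{The integral formula}
For $h_1,h_2,t\in\C$, put $k_1=h_1/L$, $k_2=h_2/L$, $k_3=1-t/L^2$, and
\[
B_d(h_1,h_2,t):=\cB_{\xi,\eta}(1+k_1X+k_2Y-k_3dXY).
\]
This is a polynomial in $(h_1,h_2,t)$. Let $P(u):=\prod_i(1+\xi_iu)$ and $Q(u):=\prod_j(1+\eta_ju)$. The next formula is the classical integral form of the apolar pairing.

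\begin{lemma}\label{lem:int}
Let $U:=1+k_1\bar u/d$ and $V:=k_2-k_3\bar u$. Then
\[
B_d=\frac{d+1}{\pi d}\int_\C I(u)\,dA(u),\qquad I(u):=P(u)\prod_{j=1}^d(U+V\eta_j)\,\Big(1+\frac{|u|^2}d\Big)^{-d-2},
\]
where $dA$ is area measure.
\end{lemma}
\begin{proof}
Write $T(X):=\prod_j(1+k_1X+k_2\eta_j-k_3dX\eta_j)=\sum_kT_kX^k$. As a function of $\xi$, $B_d$ is the symmetric multi-affine polynomial whose restriction to the diagonal is $T$. Hence $B_d=\sum_kT_ke_k(\xi)/\binom dk$, where $e_k$ is the elementary symmetric polynomial.

The measure $\frac{d+1}{\pi d}(1+|u|^2/d)^{-d-2}dA$ is radial, and the integral of $|u|^{2k}$ against it is $d^k/\binom dk$. So the integral of $P(u)T(\bar u/d)$ against it is the same sum.
\end{proof}

\subsection{An integrable majorant}
The arithmetic--geometric mean inequality gives $|P(u)|^2\le(1+\rho|u|^2/d)^d$. This is of no use when $\rho\ge1$. At the price of a bounded factor, we can lower $\rho$ by inserting weights.

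\begin{lemma}\label{lem:AMGM}
Fix $\beta>0$. There are numbers $\rho_\xi,\rho_\eta=1+O(L^{-2})$ such that, for all $U,V\in\C$,
\begin{align*}
\prod_i|U+V\xi_i|^2&\le C\big(|U|^2+\rho_\xi|V|^2/d\big)^d,\\
\prod_j|U+V\eta_j|^2&\le C\big(|U|^2+\rho_\eta|V|^2/d\big)^d,
\end{align*}
and
\[
L^2(2-\rho_\xi-\rho_\eta)\longrightarrow\tau+\int\frac{\beta\,d\nu(\theta)}{1+\beta\theta^2}.
\]
\end{lemma}
\begin{proof}
Put $\vartheta_i=L\xi_i$ and $t_i=\beta\vartheta_i^2/(1+\beta\vartheta_i^2)$, and define
\[
w_i:=1-t_i+\ell_0+\ell_1\xi_i,\qquad \ell_0:=\frac1d\sum_it_i,\qquad \ell_1:=\frac1\rho\sum_it_i\xi_i.
\]
The vector $(w_i-1)$ is the orthogonal projection of $(-t_i)$ onto the orthogonal complement of $(1,\dots,1)$ and $\xi$. Thus
\[
\sum w_i=d,\qquad\sum w_i\xi_i=0,\qquad\sum(w_i-1)^2\le\beta^2\sum\vartheta_i^4=O(1).
\]
From $t_i=\beta\vartheta_i^2-\beta\vartheta_i^2t_i$ we get
\[
\ell_0=\beta L^2/d+O(1/d),\qquad \ell_1=\beta L^2S_3(\xi)+O(1/L).
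\]
Hence $\ell_0+\ell_1\xi_i=O(1/L)$. As the $\vartheta_i$ are bounded, $\epsilon\le w_i\le2$. It follows that $\sum\log w_i\ge\sum(w_i-1)-C\sum(w_i-1)^2\ge-C$.

The arithmetic--geometric mean inequality for the numbers $w_i|U+V\xi_i|^2$ now gives the first estimate, with
\[
\rho_\xi:=\sum_iw_i\xi_i^2=\rho-\frac\beta{L^2}\Big(\sum_i\frac{\vartheta_i^4}{1+\beta\vartheta_i^2}-\frac{L^4}d-L^4S_3(\xi)^2\Big)+O(L^{-3}).
\]
The same argument applies to $\eta$. Add the two formulas, and use Lemma \ref{lem:nu} together with $L^2(2-2\rho)\to\tau$.
\end{proof}

Let $\Omega:=\{(h_1,h_2,t)\in\C^3\mid 2\re t>-\tau_*\}$.

\begin{proposition}\label{prop:bound}
The following hold uniformly on compact subsets of $\Omega$.
\begin{enumerate}[\rm (1)]
\item $\int_{|u|\ge\sqrt d}|I|\,dA\to0$.
\item If $u=x+iLy$ with $x,y\in\R$ and $|u|\le\sqrt d$, then $|I(u)|\le Ce^{-\epsilon(|x|+y^2)}$.
\end{enumerate}
In particular, $B_d=O(L)$ locally uniformly on $\Omega$.
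\end{proposition}
\begin{proof}
Put $M:=|u|/L$. As $\beta\to\infty$, the limit in Lemma \ref{lem:AMGM} increases to $\tau_*$. Fix $\beta$ so that this limit exceeds $-2\re t$ on the given compact set. We have
\[
|U|^2\le1+C(M+M^2/d)/d,\qquad |V|^2\le|k_3|^2|u|^2+C(1+M),
\]
and $|k_3|^2=1-2\re t/L^2+O(L^{-4})$. Apply Lemma \ref{lem:AMGM} to both products in $I$, and bound the geometric mean of the two resulting bases by their arithmetic mean. This gives
\[
|P(u)|\prod_j|U+V\eta_j|\le C\Big(1+\frac{|u|^2-\epsilon M^2+C}d\Big)^d.
\]
Therefore
\begin{equation}\label{eq:radial}
|I(u)|\le C\exp\Big(-\frac{d(\epsilon M^2-C)}{d+|u|^2}\Big)\Big(1+\frac{|u|^2}d\Big)^{-2}.
\end{equation}
For $|u|\ge\sqrt d$, the exponent is at most $-\epsilon d/(4L^2)$, and $d/L^2$ is at least of order $\sqrt d$. The last factor has integral $\pi d$. This proves (1).

Now let $|u|\le\sqrt d$. Then \eqref{eq:radial} gives
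\begin{equation}\label{eq:first}
|I(u)|\le Ce^{-\epsilon M^2/2}.
\end{equation}
We also need decay in $x$ on the scale $1$. Since $U=1+O(M/d)=1+O(L^{-3})$, we may write $\prod_j(U+V\eta_j)=U^dQ(v)$ with $v=V/U$. Here
\begin{equation}\label{eq:v}
v+\bar u=\frac1U\Big(\frac{h_2}L+\frac{t\bar u}{L^2}+\frac{h_1\bar u^2}{Ld}\Big)=\frac{h_2}L+\frac{t\bar u}{L^2}+O\Big(\frac{1+M}{L^2}\Big).
\end{equation}
In particular,
\[
v^2=\bar u^2+O\big((1+M)^2\big),\qquad v^3=-\bar u^3+O\big(L(1+M)^3\big).
\]
By \eqref{eq:frame},
\begin{equation}\label{eq:P}
P(u)=\exp\Big(-\frac{\rho u^2}2+\frac{S_3(\xi)u^3}3\Big)\prod_iW(\xi_iu),
\end{equation}
and likewise for $Q$. We use \eqref{eq:W}, \eqref{eq:orders} and the bounds
\[
|\re u^3|\le3|x||u|^2,\qquad\log|U^d|\le CM,\qquad -d\log\Big(1+\frac{|u|^2}d\Big)\le-|u|^2+CM^4.
\]
They give
\[
\log|I(u)|\le-\rho\re u^2-|u|^2+C|x|M^2+C(1+M)^4.
\]
Since $-\rho\re u^2-|u|^2=-(1+\rho)x^2+(\rho-1)L^2y^2$, we conclude that
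\begin{equation}\label{eq:second}
\log|I(u)|\le-x^2+C_1(1+M)^4
\end{equation}
for a constant $C_1$.

Use \eqref{eq:second} if $x^2\ge2C_1(1+M)^4$, and \eqref{eq:first} otherwise. In both cases $|I(u)|\le Ce^{-\epsilon'|x|}$ for some $\epsilon'>0$. The geometric mean of this bound and \eqref{eq:first} proves (2), because $M\ge|y|$. The last assertion follows from $dA=L\,dx\,dy$.
\end{proof}

\subsection{The limit}

\begin{proposition}\label{prop:limit}
Assume also that $\gamma_d\to\gamma$. Then, locally uniformly on $\Omega$,
\[
\frac{B_d(h_1,h_2,t)}L\longrightarrow\frac1{\sqrt{2\pi}}\int_\R\Psi(iy)e^{-ty^2-i(h_1+h_2)y}\,dy.
\]
\end{proposition}
\begin{proof}
By Proposition \ref{prop:bound} and Vitali's theorem, it is enough to prove pointwise convergence. The claimed limit does not depend on the subsequence, so we may assume that $L^2S_3(\xi)\to s$ and $L^4/d\to\lambda$. Then $L^2S_3(\eta)\to-s$, because $\gamma_d$ is bounded.

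Fix $x,y\in\R$ and let $u=x+iLy$. We compute the limit of $I(u)$ from \eqref{eq:v} and \eqref{eq:P}. First,
\begin{align*}
U^d&=\exp\big(-ih_1y+o(1)\big),\\
-\frac\rho2(u^2+v^2)&=-\rho(x^2-L^2y^2)-ih_2y-ty^2+o(1),\\
-(d+2)\log\Big(1+\frac{|u|^2}d\Big)&=-x^2-L^2y^2+\frac{\lambda y^4}2+o(1).
\end{align*}
The terms in $x^2$ and $L^2y^2$ add up to $-2x^2-\tau y^2/2+o(1)$.

Next, $u^3=-iL^3y^3-3xL^2y^2+O(L)$ and $v^3=-iL^3y^3+3xL^2y^2+O(L)$. Hence
\[
\frac{S_3(\xi)u^3+S_3(\eta)v^3}3\longrightarrow-\frac{i\gamma y^3}3-2sxy^2.
\]

Finally, $u/L$ and $v/L$ both tend to $iy$. Split $\Theta_d$ into the points outside a small interval around $0$ and the points inside it. Use $W(u)=\exp(-u^4/4+O(u^5))$ for the latter, and let the interval shrink. By Lemma \ref{lem:nu},
\[
\prod_iW(\xi_iu)\prod_jW(\eta_jv)\longrightarrow\exp\Big(-\frac{(\kappa+2s^2+2\lambda)y^4}4\Big)\prod_nW(i\theta_ny).
\]

When these limits are multiplied, $\lambda$ cancels and $s$ completes a square:
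\[
I(x+iLy)\longrightarrow e^{-2(x+sy^2/2)^2}\,\Psi(iy)\,e^{-ty^2-i(h_1+h_2)y}.
\]
Proposition \ref{prop:bound} justifies dominated convergence in Lemma \ref{lem:int}. The integral over $x$ contributes $\sqrt{\pi/2}$, which gives the result.
\end{proof}

\section{The microscopic L\'evy--Khintchine theorem}

\subsection{Moving the contour}
We need the value of $B_d$ near $t=0$. This point is outside $\Omega$ if $\tau_*\le0$, which is the case for the Airy function. A M\"obius change of variables overcomes the difficulty. It is the counterpart, for finite $d$, of moving the contour in \eqref{eq:f}.

\begin{proposition}\label{prop:shift}
Assume \eqref{eq:H} and $\tau_*<\infty$. Let $\zeta\in\R$ satisfy $1+\zeta\theta_n\ne0$ for all $n$. Then $B_d=O(L)$ locally uniformly on
\[
\Omega_\zeta:=\{(h_1,h_2,t)\in\C^3\mid2\re t>-\tau_*-2\zeta\gamma_*\}.
\]
\end{proposition}
\begin{proof}
Put $s:=L^2S_3(\xi)$ and $\lambda:=L^4/d$. These numbers depend on $d$ and are bounded. We have $S_3(\eta)=-sL^{-2}+\gamma_dL^{-3}$. Let
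\[
u_0:=\zeta L,\qquad v_0:=\zeta L-s\zeta^2.
\]
By Lemma \ref{lem:nu}, the numbers $1+u_0\xi_i$ and $1+v_0\eta_j$ are bounded away from zero. Write
\[
\frac{\xi_i}{1+u_0\xi_i}=n_1+\tilde\xi_i,\qquad\frac{\eta_j}{1+v_0\eta_j}=n_2+\tilde\eta_j,\qquad S_1(\tilde\xi)=S_1(\tilde\eta)=0.
\]
Expanding the fractions to third order, we get
\begin{equation}\label{eq:means}
\begin{split}
dn_1&=-\rho u_0+S_3(\xi)u_0^2+O(1/L)=-v_0+O(1/L),\\
dn_2&=-\rho v_0+S_3(\eta)v_0^2+O(1/L)=-u_0+O(1/L).
\end{split}
\end{equation}

\emph{Step 1: the new kernel.} Let $\cK=1+k_1X+k_2Y-k_3dXY$. In the variables $X'=X/(1+u_0X)$ and $Y'=Y/(1+v_0Y)$,
\[
\frac{\cK}{(1+u_0X)(1+v_0Y)}=1+(k_1-u_0)X'+(k_2-v_0)Y'-DX'Y',
\]
where
\[
D=k_3d-u_0v_0+k_1v_0+k_2u_0=k_3d-u_0v_0+O(1).
\]
With $X'=n_1+\tilde X$ and $Y'=n_2+\tilde Y$, the right-hand side becomes
\[
\tilde k_0+\tilde k_1\tilde X+\tilde k_2\tilde Y-D\tilde X\tilde Y.
\]
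Since $D/d=1+O(L^{-2})$, it follows from \eqref{eq:means} that
\[
\tilde k_1=k_1-u_0-Dn_2=O(1/L),\qquad\tilde k_2=k_2-v_0-Dn_1=O(1/L).
\]
Both substitutions are unimodular, so $\tilde k_0D+\tilde k_1\tilde k_2=k_3d+k_1k_2$. Hence
\begin{equation}\label{eq:k0}
\tilde k_0^{-1}=1-\frac{u_0v_0}d+O\Big(\frac1d\Big),\qquad\frac D{d\tilde k_0}=1-\frac{t+2\lambda\zeta^2}{L^2}+o(L^{-2}).
\end{equation}

Let $\xi^\sharp:=\tilde\xi/\|\tilde\xi\|$ and $\eta^\sharp:=\tilde\eta/\|\tilde\eta\|$, with Euclidean norms. Let $B_d^\sharp$ be the polynomial of Section 3 for these vectors. We have shown that
\begin{equation}\label{eq:BB}
B_d(h_1,h_2,t)=P(u_0)Q(v_0)\tilde k_0^{\,d}\;B_d^\sharp(h_1^\sharp,h_2^\sharp,t^\sharp),
\end{equation}
where $h_1^\sharp=L\|\tilde\xi\|\tilde k_1/\tilde k_0$, $h_2^\sharp=L\|\tilde\eta\|\tilde k_2/\tilde k_0$, and
\[
1-\frac{t^\sharp}{L^2}=\|\tilde\xi\|\,\|\tilde\eta\|\,\frac D{d\tilde k_0}.
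\]

\emph{Step 2: the prefactor is bounded.} We have
\[
S_3(\xi)u_0^3+S_3(\eta)v_0^3=\zeta^3\gamma_d+O(1)=O(1).
\]
So \eqref{eq:P} and \eqref{eq:W} give $\log|P(u_0)Q(v_0)|\le-(u_0^2+v_0^2)/2+O(1)$. By \eqref{eq:k0}, $\log|\tilde k_0^{\,d}|=u_0v_0+O(1)$. The sum of the two is at most $O(1)$.

\emph{Step 3: the new parameters.} Put $\chi(x):=(3+2x)/(1+x)^2$, so that $(1+x)^{-2}=1-2x+x^2\chi(x)$. Using \eqref{eq:means}, we find
\begin{align*}
\|\tilde\xi\|^2&=\rho-\frac{2\zeta s}L+\frac{\zeta^2}{L^2}\Big(\sum_i(L\xi_i)^4\chi(\zeta L\xi_i)-\lambda\Big)+o(L^{-2}),\\
\|\tilde\eta\|^2&=\rho+\frac{2\zeta s}L-\frac{2\zeta\gamma+2\zeta^2s^2}{L^2}\\
&\qquad+\frac{\zeta^2}{L^2}\Big(\sum_j(L\eta_j)^4\chi(\zeta L\eta_j)-\lambda\Big)+o(L^{-2}).
\end{align*}
In particular, $h_1^\sharp$ and $h_2^\sharp$ are bounded. Multiply these two expansions by the square of the second one in \eqref{eq:k0}. The result is
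\[
2t^\sharp=2t+\tau+2\zeta\gamma-\zeta^2\Big(\sum_{\theta\in\Theta_d}\theta^4\chi(\zeta\theta)-6s^2-6\lambda\Big)+o(1).
\]
Since $\chi(0)=3$ and $\kappa=0$, Lemma \ref{lem:nu} shows that the bracket tends to $\sum\theta_n^4\chi(\zeta\theta_n)$. (The pole of $\chi$ stays at a positive distance from the points $\zeta\theta$.) Put $\theta_n^\sharp:=\theta_n/(1+\zeta\theta_n)$. Then
\[
\zeta^2\theta_n^4\chi(\zeta\theta_n)=(\theta_n^\sharp)^2-\theta_n^2+2\zeta\theta_n^3,
\]
and so
\begin{equation}\label{eq:tsharp}
2t^\sharp\longrightarrow2t+\tau_*+2\zeta\gamma_*-\sum_n(\theta_n^\sharp)^2.
\end{equation}

The vectors $\xi^\sharp,\eta^\sharp$ satisfy \eqref{eq:frame} with $\rho=1$, and their fourth power sums are $O(L^{-4})$. The nonzero limits of the numbers $L\xi_i^\sharp$, $L\eta_j^\sharp$ are the $\theta_n^\sharp$. Every subsequence has a further subsequence along which their measures $\nu_d^\sharp$ converge, and then $\tau_*^\sharp\ge\sum(\theta_n^\sharp)^2$.

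By \eqref{eq:tsharp}, if $(h_1,h_2,t)$ stays in a compact subset of $\Omega_\zeta$, then $(h_1^\sharp,h_2^\sharp,t^\sharp)$ eventually stays in a compact subset of $\{2\re t^\sharp>-\tau_*^\sharp\}$. Proposition \ref{prop:bound} gives $B_d^\sharp=O(L)$ there. Together with \eqref{eq:BB} and Step 2, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}[Proof of (1)]
The form of $\nu$ is given by Lemma \ref{lem:nu}. We claim that
\begin{equation}\label{eq:claim}
\frac{B_d(h_1,h_2,t)}L\longrightarrow\frac1{i\sqrt{2\pi}}\int_{\zeta+i\R}\Psi(u)e^{tu^2-(h_1+h_2)u}\,du,
\end{equation}
locally uniformly for $h_1,h_2\in\C$ and $t$ near $0$, with $\zeta$ as in \eqref{eq:f}.

If $\tau_*>0$, this is Proposition \ref{prop:limit}. Otherwise $\gamma_*\ne0$, and we choose $\zeta$ so that $\tau_*+2\zeta\gamma_*>0$ and $1+\zeta\theta_n\ne0$ for all $n$. Then $\Omega\subset\Omega_\zeta$, and $\Omega_\zeta$ contains all points with $t=0$. By \eqref{eq:decay}, the right-hand side of \eqref{eq:claim} is holomorphic on $\Omega_\zeta$. On $\Omega$ it equals the limit in Proposition \ref{prop:limit}, by Cauchy's theorem. Proposition \ref{prop:shift} and Vitali's theorem now prove \eqref{eq:claim}.

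Let $z=z_d+\delta_dh$, with $h$ in a compact set. By \eqref{eq:kernel},
\[
\cK_z=(1+c_0\delta_dh)(1+k_1X+k_2Y-k_3dXY),
\]
where
\[
k_1=\frac{c_1\delta_dh}{1+c_0\delta_dh},\qquad k_2=\frac{c_2\delta_dh}{1+c_0\delta_dh},\qquad k_3=\frac{1-c_3\delta_dh}{1+c_0\delta_dh}.
\]
Condition \eqref{eq:M} holds in all three settings, by Lemma \ref{lem:c} and \eqref{eq:orders}. It shows that $c_0\delta_d$ and $c_3\delta_d$ are $o(L^{-2})$, and that $c_1\delta_d$ and $c_2\delta_d$ are $O(1/L)$. Hence $h_1=Lk_1$ and $h_2=Lk_2$ are bounded, $h_1+h_2\to h$, and $t=L^2(1-k_3)\to0$.

Now \eqref{eq:rB} and \eqref{eq:claim} give \eqref{eq:limit}. The statement about the roots follows from Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of (2)]
For each $N$, form a finite list $\Lambda_N$ from the following numbers:
\begin{itemize}
\item the $\theta_n$ with $n\le N$;
\item $N$ copies of each of $\pm(\kappa/2N)^{1/4}$;
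\item $N'$ copies of the real cube root of $(\gamma-\sum_{n\le N}\theta_n^3)/N'$, where $N'$ is so large that the sum of their fourth powers is at most $1/N$.
\end{itemize}
Then $\sum_{\theta\in\Lambda_N}\theta^3=\gamma$, and $\sum_{\theta\in\Lambda_N}\theta^4\delta_\theta\to\nu$ weakly.

Take $L=d^{1/8}$ and $\rho^2=1-\tau/L^2$. Let $N\to\infty$ so slowly that $\sum_{\theta\in\Lambda_N}(1+\theta^2)=o(L)$. Let $\xi$ consist of the numbers $\theta/L$ with $\theta\in\Lambda_N$, followed by pairs $n_0\pm e_0$ and, if parity requires it, one entry $n_0$. Let $\eta$ consist of pairs $\pm e_1$ and at most one zero. Choose $n_0,e_0,e_1$ so that \eqref{eq:frame} holds.

Then $n_0=o(1/d)$ and $e_0,e_1=O(d^{-1/2})$. The added entries contribute $o(1)$ to $L^3S_3$ and to $L^4S_4$, and $L^4(S_3(\xi)^2+1/d)\to0$. The computation in the proof of Lemma \ref{lem:nu} shows that \eqref{eq:H} holds with the given $\tau,\gamma,\nu$.

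Finally, choose a real M\"obius map $\varphi$ such that $\varphi(\infty)$ is finite and differs from all $\xi_i$ and all $1/(d\eta_j)$. Put $\psi(b):=1/(d\varphi(-b))$. Then $(\varphi,\psi)$ is a frame at $0$ for the polynomials with roots $a_i=\varphi^{-1}(\xi_i)$ and $b_j=\psi^{-1}(\eta_j)$.
\end{proof}

\begin{remark}
In the setting (A), the polynomial $r_d$ is real-rooted and $\delta_d$ is real. So Theorem \ref{main1} (2) shows that every $f_\Psi$ has only real zeros, in agreement with \cite{dB,New}.
\end{remark}

\section{Edges and cusps}

\subsection{Critical frames}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $S_4(\xi)\le\max_i\xi_i^2\to0$, $S_3(\xi)^2\le S_4(\xi)$ and $H(\xi)\le S_4(\xi)$, and likewise for $\eta$. Hence $\Delta\to0$ and $L\to\infty$. The first condition in \eqref{eq:H} holds by assumption, $\tau_d=0$, and
\[
|\gamma_d|^{4/3}+\nu_d(\R)=L^4\Delta=1.
\]
The measures $\nu_d$ are supported in a fixed interval. So every subsequence has a further subsequence along which \eqref{eq:H} holds, with $\tau=0$ and $|\gamma|^{4/3}+\nu(\R)=1$.

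If $\nu\ne0$, then $\tau_*>0$. If $\nu=0$, then $\Psi(u)=e^{\pm u^3/3}$ and $f_\Psi(h)=\Ai(\pm h)$. In both cases $\Psi$ is non-degenerate, and Theorem \ref{main1} applies. The assumption in (2) says that $\nu_d(\R)\to0$.
\end{proof}

\subsection{Regular edges and cusps}
A point is regular when the subordination points stay away from the roots of the inputs. In a frame, this amounts to the boundedness of $\sqrt d\,\xi_i$ and $\sqrt d\,\eta_j$.

\begin{corollary}\label{cor:regular}
Suppose that the numbers $\sqrt d\,\xi_i$ and $\sqrt d\,\eta_j$ are uniformly bounded, and that their empirical laws converge to the laws of random variables $X$ and $Y$ of variance $1$. Put
\begin{gather*}
\Gamma:=\mathbb EX^3+\mathbb EY^3,\\
\kappa:=\mathbb E(X^2-X\,\mathbb EX^3-1)^2+\mathbb E(Y^2-Y\,\mathbb EY^3-1)^2.
\end{gather*}
\begin{enumerate}[\rm (1)]
\item (Edge) Let $\Gamma\ne0$ and $d^{1/3}(1-\rho)\to0$. Then \eqref{eq:limit} holds with $L=d^{1/6}$ and $\Psi(u)=e^{\Gamma u^3/3}$.
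\item (Cusp) Let $\sqrt d(1-\rho^2)\to\tau$ and $d^{3/4}(S_3(\xi)+S_3(\eta))\to\gamma$, and suppose that $X$ and $Y$ are not both two-valued. Then $\kappa>0$, and \eqref{eq:limit} holds with $L=d^{1/4}$ and $\Psi(u)=e^{\tau u^2/2+\gamma u^3/3-\kappa u^4/4}$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $S_4(\xi)+S_4(\eta)=O(1/d)$ and $\sqrt d(S_3(\xi)+S_3(\eta))\to\Gamma$. In both cases all the points of $\Theta_d$ tend to $0$ uniformly. So $\nu_d\to0$ in (1) and $\nu_d\to\kappa\delta_0$ in (2). If $\kappa=0$, then each of $X$ and $Y$ solves a quadratic equation, and so is two-valued. Now apply Theorem \ref{main1}.
\end{proof}

\begin{example}
Let $p_d,q_d$ be even real-rooted polynomials such that the numbers $1/a_i$ and $b_j$ are uniformly bounded. Assume that
\[
\frac1d\sum a_i^{-2}=\frac1d\sum b_j^2=1,\qquad\frac1d\sum a_i^{-4}+\frac1d\sum b_j^4\to2+\kappa>2.
\]
The maps $\varphi(a)=-1/(a\sqrt d)$ and $\psi(b)=b/\sqrt d$ form a critical frame at $0$, with $c_0=c_2=c_3=0$ and $c_1=\sqrt d$. Theorem \ref{main1} with $L=d^{1/4}$ gives, for suitable constants $C_d$,
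\[
C_d\,(p_d\boxplus_dq_d)(d^{-3/4}h)\longrightarrow\int_\R e^{-\kappa y^4/4}\cos(hy)\,dy.
\]
\end{example}

\begin{remark}
The numbers $\theta_n$ record roots that approach a subordination point at the critical rate. If there are finitely many of them, then $f_\Psi$ is obtained by applying $\prod_n(1-\theta_n\partial_h)$ to the integral \eqref{eq:f} of the exponential $\Psi(u)/\prod_n(1+\theta_nu)$, taken along the same contour. This is the finite free counterpart of the transition in \cite{BBP}.
\end{remark}

\subsection{The largest roots}

\begin{proof}[Proof of Theorem \ref{main3}]
Apply Example \ref{ex:sub} (1) with $g=g_d$, $\omega_1=K_{p_d}(g)$ and $\omega_2=K_{q_d}(g)$. By \eqref{eq:Z1}, we obtain a critical frame at $z_d=Z_d(g_d)$, whose vectors are the given $\xi$ and $\eta$. In this frame $\beta_1=\sqrt{\sigma_1}$ and $\beta_2=\sqrt{\sigma_2}$.

Since $x_i>-1$ and $\sigma_1>0$,
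\[
0<\frac1d\sum_i(1+x_i)(x_i-\sigma_1)^2=m_1+\sigma_1-\sigma_1^2.
\]
The same holds for $y$. As $\sigma_1\sigma_2=1$, we get
\begin{equation}\label{eq:Gpos}
\sqrt d\,\big(S_3(\xi)+S_3(\eta)\big)=\Gamma>(\beta_1-\beta_1^{-1})+(\beta_2-\beta_2^{-1})=0.
\end{equation}

Take $L=(S_3(\xi)+S_3(\eta))^{-1/3}$. By \eqref{eq:Lyap}, $S_4(\xi)+S_4(\eta)=o(L^{-4})$. Since $L^{-6}\le2(S_4(\xi)+S_4(\eta))$, this forces $L\to\infty$. Thus \eqref{eq:H} holds with $\tau=0$, $\gamma=1$ and $\nu=0$, and $f_\Psi=\Ai$. By \eqref{eq:Z2},
\[
\delta_d^3=\frac{S_3(\xi)+S_3(\eta)}{g^3d^{3/2}(\beta_1+\beta_2)^3}=\frac{Z_d''(g_d)}{2d^2}>0.
\]
By Proposition \ref{prop:MSS}, no root of $p_d\boxplus_dq_d$ exceeds $z_d$. So the rescaled roots near $\mathsf a_1,\mathsf a_2,\dots$, which Theorem \ref{main1} provides, are the largest roots, in this order.
\end{proof}

The following consequence has hypotheses only on the limit measures and on the absence of outliers.

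\begin{corollary}\label{cor:top}
Let $p_d$ and $q_d$ have roots in $(-\infty,A_1]$ and $(-\infty,A_2]$, respectively, and let $\emp{p_d}\xrightarrow{w}\mu_1$ and $\emp{q_d}\xrightarrow{w}\mu_2$. Let $K_j$ be the inverse of the Cauchy transform of $\mu_j$ on $(A_j,\infty)$. Suppose that $Z(g):=K_1(g)+K_2(g)-1/g$ has a critical point $g_*$ in its domain. Then $Z''(g_*)>0$, and there are numbers $E_d\to Z(g_*)$ such that, for every fixed $k$,
\[
\lambda_k(p_d\boxplus_dq_d)=E_d+\Big(\frac{Z''(g_*)}{2d^2}\Big)^{1/3}\big(\mathsf a_k+o(1)\big).
\]
\end{corollary}
\begin{proof}
The computations \eqref{eq:Z1}, \eqref{eq:Z2} and \eqref{eq:Gpos} remain valid with $\mu_1,\mu_2$ in place of the empirical measures. Hence the limiting value of $\Gamma$ is positive, and $Z''(g_*)>0$.

The Cauchy transforms converge locally uniformly off $(-\infty,A_j]$. So $Z_d\to Z$ near $g_*$, together with all derivatives, and $Z_d$ has a critical point $g_d\to g_*$. The numbers $x_i,y_j$ of Example \ref{ex:sub} (1) are uniformly bounded, and their moments converge. Therefore $S_4(\xi)+S_4(\eta)=O(1/d)$, while $\sqrt d(S_3(\xi)+S_3(\eta))$ has a positive limit. This gives \eqref{eq:Lyap}, and we take $E_d=Z_d(g_d)$.
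\end{proof}

\section{The largest roots in the finite free Sakuma--Yoshida theorem}

We use two facts about the finite free cumulants $\kappa_n^{(d)}$ from \cite{AP}. They are additive under $\boxplus_d$. If all of them converge, then the moments of the root distributions converge to the moments whose free cumulants are the limits. We also use \cite[Theorem 1.2]{AFU}, which says that, under the assumptions of Theorem \ref{main4},
\begin{equation}\label{eq:AFU}
\kappa_n^{(d)}(r_d)\longrightarrow\frac{(\alpha n)^{n-1}}{n!}\qquad(n\ge1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main4}]
Put $R:=D_{1/m}(p_d^{\boxtimes_dm})$, so that $r_d=R^{\boxplus_dm}$. Write $m=m'+m''$ with $|m'-m''|\le1$. We apply Corollary \ref{cor:top} to the two halves $R^{\boxplus_dm'}$ and $R^{\boxplus_dm''}$.

By \eqref{eq:AFU}, the root distributions of both halves converge weakly to the compactly supported measure $\mu$ with free cumulants $(\alpha n)^{n-1}/(2\,n!)$. Put
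\[
g(x):=xe^{-\alpha x},\qquad F(x):=\frac{(1+x/2)e^{\alpha x}}x.
\]
By Lagrange inversion, $x=\sum_{n\ge1}(\alpha n)^{n-1}g(x)^n/n!$ for small $x$. So the Cauchy transform of $\mu$ satisfies
\begin{equation}\label{eq:GF}
G_\mu(F(x))=g(x)
\end{equation}
for small $x>0$. The function $F$ is strictly decreasing on $(0,x_1]$, where $\alpha x_1(2+x_1)=2$. Note that $x_*<x_1<1/\alpha$.

Next we bound the largest root of each half. The roots of $p_d$ are uniformly bounded and have mean $1$. Hence $T_{p_d}(w)=1+\alpha_dw+O(w^2)$ uniformly in $d$, where $\alpha_d\to\alpha$ is their variance. Take $w=x_1/m$ and $\omega:=N_R(w)$. By Proposition \ref{prop:MSS},
\[
\omega\le\frac{1+w}{mw}\,T_{p_d}(w)^m=\frac{1+o(1)}{g(x_1)}.
\]
Let $\hat g:=G_R(\omega)=(1+w)/\omega$, so that $K_R(\hat g)-1/\hat g=w/\hat g$. The additive inequality in Proposition \ref{prop:MSS} then gives
\[
\lambda_1(R^{\boxplus_dm'})\le\frac{m'w+1}{\hat g}\le F(x_1)+o(1),
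\]
and the same bound holds for $m''$.

In particular, $\mu$ is supported in $(-\infty,F(x_1)]$, and \eqref{eq:GF} extends analytically to $0<x<x_1$. Choose $A_1=A_2$ strictly between $F(x_1)$ and $F(x_*)$. For large $d$, the roots of both halves are at most $A_1$. Near $x_*$, the function $Z$ of Corollary \ref{cor:top} is given by
\[
Z(g(x))=2F(x)-\frac1{g(x)}=\frac{(1+x)e^{\alpha x}}x.
\]
Its derivative vanishes at $x_*$, and $g'(x_*)>0$. So $g_*=g(x_*)$ is a critical point of $Z$ in its domain, and Corollary \ref{cor:top} completes the proof.
\end{proof}

\end{document}
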